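\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bz}{\bm\zeta}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
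\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A bulk-surface Cahn--Hilliard model via Dirichlet's principle]
{Well-posedness of a bulk-surface Cahn--Hilliard model with non-degenerate mobility via Dirichlet's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K35, 35D30, 35A02, 35B65}
\keywords{Cahn--Hilliard equation, dynamic boundary conditions, non-degenerate mobility, uniqueness}

\begin{abstract}
We give a short proof of Stange's well-posedness theorem for a two-dimensional bulk-surface Cahn--Hilliard system with singular potentials and non-degenerate mobilities. An inequality taken from Dirichlet's principle replaces the chain rule for a solution-dependent dual norm, and one elliptic estimate controls all nonlinear terms. For coupling parameters $L\in(0,\infty]$ we obtain the theorem in full. For $L=0$, where the original argument uses an inadmissible test function, we prove existence and uniqueness, but our continuous dependence estimate misses the stated Lipschitz bound by a factor $\exp(C|\ln\delta|^{1/3})$, where $\delta$ is the distance between the initial data. The argument for $L=0$ works for every $L$ and needs only Lipschitz continuous mobilities.
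\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain with boundary $\Ga$ and outer unit normal $\mathbf n$. Our subject is the system
\begin{subequations}\label{SYS}
\begin{align}
&\dt\phi=\Div(m_\Om(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi)&&\text{in }\Om\times(0,\infty),\\
&\dt\psi=\Div_\Ga(m_\Ga(\psi)\nabla_\Ga\theta)-\beta m_\Om(\phi)\dn\mu&&\text{on }\Ga\times(0,\infty),\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\dn\phi&&\text{on }\Ga\times(0,\infty),\\
&K\dn\phi=\alpha\psi-\phi,\qquad Lm_\Om(\phi)\dn\mu=\beta\theta-\mu&&\text{on }\Ga\times(0,\infty),
\end{align}
\end{subequations}
with initial datum $(\phi_0,\psi_0)$. The values $K=\infty$ and $L=\infty$ stand for $\dn\phi=0$ and $\dn\mu=0$. The unknowns are the phase-fields $\phi,\psi$ and the chemical potentials $\mu,\theta$. The mobilities $m_\Om,m_\Ga$ are strictly positive, and the potentials $F,G$ are singular at $\pm1$, the logarithmic potential being the standard example. Solutions dissipate the energy
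\[
E(\phi,\psi)=\int_\Om\Big(\tfrac12|\nabla\phi|^2+F(\phi)\Big)+\int_\Ga\Big(\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac12\chi(K)(\alpha\psi-\phi)^2\Big),
\]
where $\chi(r)=1/r$ for $0<r<\infty$ and $\chi(0)=\chi(\infty)=0$. In this generality the model is due to Knopf and Stange \cite{KS24}.

\medskip\noindent
\textbf{Goals and novelties of this paper.}
Barrett and Blowey \cite{BB} compared two solutions of the Cahn--Hilliard equation in a dual norm weighted by the mobility of one of them, and so proved uniqueness among sufficiently regular solutions. Elliott and Sales \cite{ES} used this norm for weak-strong uniqueness on evolving surfaces. Conti, Galimberti, Gatti and Giorgini \cite{CGGG} reached all weak solutions of the two-dimensional Neumann problem, using the $L^4_tH^2_x$ bound of \cite{GGW}. Stange \cite[Theorem~3.2]{S} carried their method over to \eqref{SYS}, and it is his theorem that we revisit. We know of no other proof of it.

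The proofs in \cite{CGGG,S} have three parts. They develop $H^2$ and $W^{2,4}$ estimates for the weighted elliptic problem. They establish a chain rule for the weighted norm, by mollifying the weight and identifying the weak limits of several products. Finally, they estimate a list of nonlinear terms one by one. We keep the weighted norm, and we shorten the rest by two observations.
\begin{enumerate}
\item By Dirichlet's principle, the squared norm is a maximum of expressions that are affine in the weight. Using the maximizer at time $t$ as a competitor at an earlier time bounds the increment from above, and an upper bound is all that Gronwall's lemma needs. This is the familiar envelope argument for value functions. Since the bound contains the elliptic solution at one time only, we can estimate it before passing to the limit. No chain rule, mollification or identification of weak limits is required.
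\item With the exponents $3$ and $6$, a single elliptic estimate bounds every nonlinear term by one and the same quantity.
\end{enumerate}

The case $L=0$ is different. The proof in \cite{S} does not cover it, for a reason explained in Remark~\ref{REM:L0}. We treat it by showing that every weak solution regularizes, using the same inequality with a time-averaged weight. This brings us into the class $\dt(\phi,\psi)\in L^{4/3}_tL^2_x$ of \cite{BB} for positive times. We obtain uniqueness and an almost Lipschitz estimate, but \emph{not} the Lipschitz estimate stated in \cite{S} for $L=0$.

As in \cite{S}, the existence of a weak solution on a finite interval is quoted from \cite{KS25}. Apart from this we use only textbook results, and none from \cite{S} or \cite{CGGG}.

\medskip\noindent
\textbf{Structure of this paper.}
Section~\ref{SEC:PRE} fixes the setting, and Section~\ref{SEC:MAIN} states the results. Section~\ref{SEC:ELL} contains the elliptic estimate. Section~\ref{SEC:WP} proves existence for all $L$ and Lipschitz dependence for $L>0$. Section~\ref{SEC:L0} deals with $L=0$. The appendix shows that the stability constants do not depend on the conserved mass.

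\section{Functional framework, assumptions and preliminaries}\label{SEC:PRE}

\subsection{Notation and function spaces}
We take $\Ga$ of class $C^3$. If $L=\infty$ or $\beta=0$, we also take it connected; this is implicit in \cite{S}, which uses \eqref{POINCARE} below. A prime on a function on $\Ga$ is its derivative with respect to arc length.

A pair $\bu=(u,v)$ is regarded as one function on the disjoint union of $\Om$ and $\Ga$. Thus products are taken componentwise, $\nabla\bu=(\nabla u,\nabla_\Ga v)$ and $\int\bu=\int_\Om u+\int_\Ga v$. We write $\cL^p$, $\cW^{k,p}$ and $\cH^k$ for the Lebesgue and Sobolev spaces of pairs, and $\norm{\cdot}_p$ for all $L^p$ norms. Let
\[
\cH^1_L=\cH^1\quad\text{if }L>0,\qquad \cH^1_L=\{(u,v)\in\cH^1:u=\beta v\text{ on }\Ga\}\quad\text{if }L=0.
\]
This space is dense in $\cL^2$, so $\cL^2\subset(\cH^1_L)'$. The norm of $(\cH^1_L)'$ is denoted by $\norm{\cdot}_*$.

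Let $Z$ be the span of $(\beta,1)$ if $L<\infty$, and the space of constant pairs if $L=\infty$. Let $P$ be the $\cL^2$-orthogonal projection onto $Z$. We call $P\bu$ the \emph{mass} of $\bu$, and $\bu$ \emph{mean-free} if $P\bu=0$. In the notation of \cite{S}, $P\bu$ is $\operatorname{mean}(u,v)\,(\beta,1)$ if $L<\infty$ and $(\langle u\rangle_\Om,\langle v\rangle_\Ga)$ if $L=\infty$.

For $a=(a_\Om,a_\Ga)\in\cL^\infty$ and $\bz=(\zeta,\xi)$ put
\[
B_a(\bu,\bz)=\int a\,\nabla\bu\cdot\nabla\bz+\chi(L)\int_\Ga(\beta v-u)(\beta\xi-\zeta),\qquad \norm{\bu}_L^2=B_1(\bu,\bu).
\]
The null space of $\norm{\cdot}_L$ in $\cH^1_L$ is $Z$. Hence the usual compactness argument gives the Poincar\'e inequality
\begin{equation}\label{POINCARE}
\norm{\bu-P\bu}_{\cH^1}\le C\norm{\bu}_L\qquad\text{for }\bu\in\cH^1_L.
\end{equation}

\subsection{Important tools}
For a function $v$ on $\Ga$, let $\tilde v$ be its extension to $\Om$ that is constant along normals, multiplied by a fixed cut-off function with values in $[0,1]$ that equals $1$ near $\Ga$. The map $v\mapsto\tilde v$ is bounded from $W^{k,p}(\Ga)$ to $W^{k,p}(\Om)$ for $k=0,1,2$.

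The following Gagliardo--Nirenberg inequalities hold in dimension two, and a fortiori in dimension one:
\begin{equation}\label{GN}
\norm{\bff}_3^3\le C\norm{\bff}_2^2\norm{\bff}_{\cH^1},\qquad
\norm{\bff}_6^3\le C\norm{\bff}_2\norm{\bff}_{\cH^1}^2,\qquad
\norm{\bff}_6^2\le C\norm{\bff}_2\norm{\bff}_{\cW^{1,3}}.
\end{equation}
We also need the $L^p$ theory of the Laplacian \cite[Section~2.4.2]{Gr}.

\begin{lemma}\label{LEM:LP}
Let $1<p<\infty$, and let $u\in H^1(\Om)$ be a weak solution of $-\Delta u=f\in L^p(\Om)$. Assume that either $\dn u=g$ on $\Ga$ and $j=1$, or $u=g$ on $\Ga$ and $j=2$, where $g\in W^{j,p}(\Om)$. Then $u\in W^{2,p}(\Om)$ and
\[
\norm{u}_{W^{2,p}(\Om)}\le C\big(\norm{f}_p+\norm{g}_{W^{j,p}(\Om)}+\norm{u}_{H^1(\Om)}\big).
\]
\end{lemma}

\subsection{Main assumptions}
Throughout, $K\in(0,\infty]$, $L\in[0,\infty]$, and the hypotheses of \cite{S} are in force.
\begin{itemize}
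\item[\textbf{(A1)}] $\alpha\in[-1,1]$, $\beta\in\R$ and $\alpha\beta|\Om|+|\Ga|\ne0$.
\item[\textbf{(A2)}] $m_\Om,m_\Ga\in C([-1,1])$ take values in $[m^*,M^*]\subset(0,\infty)$.
\item[\textbf{(A3)}] $F=F_1+F_2$ and $G=G_1+G_2$, where $F_2,G_2\in C^1(\R)$ have Lipschitz derivatives. The functions $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ vanish at $0$ together with their first derivatives. Their second derivatives have a positive lower bound, and $F_1'(s),G_1'(s)\to\pm\infty$ as $s\to\pm1$. Finally, $|F_1'(\alpha s)|\le\kappa_1|G_1'(s)|+\kappa_2$ on $(-1,1)$ for some $\kappa_1,\kappa_2>0$.
\end{itemize}
We write $\bphi=(\phi,\psi)$, $\bmu=(\mu,\theta)$, $m(\bphi)=(m_\Om(\phi),m_\Ga(\psi))$ and $W(\bphi)=(F(\phi),G(\psi))$, and we split $W=W_1+W_2$ as in (A3).

\section{Main results}\label{SEC:MAIN}

\subsection{Well-posedness of weak solutions}
The following is \cite[Definition~3.1]{S} in our notation.

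\begin{definition}\label{DEF}
A datum $\bphi_0\in\cH^1$ is \emph{admissible} if $\norm{\bphi_0}_\infty\le1$ and both components of $P\bphi_0$ lie in $(-1,1)$. A \emph{weak solution} on $[0,T]$ with admissible datum $\bphi_0$ consists of
\[
\bphi\in C([0,T];\cL^2)\cap H^1(0,T;(\cH^1_L)')\cap L^\infty(0,T;\cH^1),\qquad \bmu\in L^2(0,T;\cH^1_L)
\]
with the following properties. We have $\bphi(0)=\bphi_0$, $|\phi|,|\psi|<1$ a.e., and $W'(\bphi)\in L^2(0,T;\cL^2)$. At almost every time,
\begin{align}
\ang{\dt\bphi}{\bz}&=-B_{m(\bphi)}(\bmu,\bz)&&\text{for all }\bz\in\cH^1_L,\label{WF1}\\
\int\bmu\bz&=\int\big(\nabla\bphi\cdot\nabla\bz+W'(\bphi)\bz\big)+\chi(K)\int_\Ga(\alpha\psi-\phi)(\alpha\xi-\zeta)&&\text{for all }\bz\in\cH^1.\label{WF2}
\end{align}
For every $t\in[0,T]$,
\begin{equation}\label{ENERGY}
P\bphi(t)=P\bphi_0,\qquad E(\bphi(t))+\int_0^tB_{m(\bphi)}(\bmu,\bmu)\dd\tau\le E(\bphi_0).
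\end{equation}
\end{definition}

\begin{theorem}\label{THM:MAIN}
Assume \textup{(A1)--(A3)}, and let $K\in(0,\infty]$.
\begin{itemize}
\item[\textbf{(I)}] \textbf{Existence.} Let $L\in[0,\infty]$. Every admissible datum has a weak solution on $[0,\infty)$ such that, for all $2\le p<\infty$,
\begin{align*}
&\bphi\in L^\infty(0,\infty;\cH^1)\cap L^4_{\rm uloc}([0,\infty);\cH^2)\cap L^2_{\rm uloc}([0,\infty);\cW^{2,p}),\\
&\dt\bphi\in L^2(0,\infty;(\cH^1_L)'),\quad W'(\bphi)\in L^2_{\rm uloc}([0,\infty);\cL^p),\quad\bmu\in L^2_{\rm uloc}([0,\infty);\cH^1).
\end{align*}
\item[\textbf{(II)}] \textbf{Uniqueness.} Let $L\in(0,\infty]$ and $m_\Om,m_\Ga\in C^2([-1,1])$. Any two weak solutions on $[0,T]$ with the same mass satisfy
\begin{equation}\label{LIP}
\norm{\bphi_1(t)-\bphi_2(t)}_*\le C\norm{\bphi_1(0)-\bphi_2(0)}_*\qquad\text{for }t\in[0,T].
\end{equation}
Here $C$ is determined by $T$, the two initial energies and the parameters of the system.
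\end{itemize}
\end{theorem}

The subscript ``uloc'' means that the norms over $(t,t+1)$ are bounded uniformly in $t\ge0$.

\subsection{Propagation of regularity and the case $L=0$}

\begin{theorem}\label{THM:L0}
Assume \textup{(A1)--(A3)}. Let $K\in(0,\infty]$ and $L\in[0,\infty]$, and let $m_\Om,m_\Ga$ be Lipschitz continuous. Every weak solution on $[0,T]$ satisfies
\begin{equation}\label{SMOOTH}
\int_0^Tt\,\norm{\dt\bphi}_{\cH^1}^2\dd t\le C.
\end{equation}
For two weak solutions with the same mass, $y(t)=\norm{\bphi_1(t)-\bphi_2(t)}_*$ and $\delta=y(0)$ satisfy
\begin{align}
y(t)&\le C\exp\big(C\ln^{1/3}(T/s)\big)\,y(s)&&\text{for }0<s\le t\le T,\label{TWOTIME}\\
y(t)&\le C\delta\exp\big(C|\ln\delta|^{1/3}\big)&&\text{for }0\le t\le T.\label{ALMOST}
\end{align}
The right-hand side of \eqref{ALMOST} is read as $0$ if $\delta=0$, so weak solutions are unique. The constants have the same dependencies as in \eqref{LIP}.
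\end{theorem}

\begin{remark}\label{REM:L0}
These two theorems contain every assertion of \cite[Theorem~3.2]{S} except \eqref{LIP} for $L=0$. We neither prove nor disprove that estimate. The argument in \cite[Section~5]{S} does not establish it, for the following reason (we refer to the arXiv version).

There, $\dt\bphi_1$ is paired with
\[
(\zeta,\xi)=\big(m_\Om'(\phi_1)|\nabla u|^2,\ m_\Ga'(\psi_1)|\nabla_\Ga v|^2\big),
\]
where $(u,v)$ solves the weighted elliptic problem for $\bphi_1-\bphi_2$. The pair $(\zeta,\xi)$ is used as a test function, and the pairing is bounded by $C\norm{\dt\bphi_1}_*\norm{(\zeta,\xi)}_L$. For $L=0$ this requires $\zeta=\beta\xi$ on $\Ga$, which fails in general. For instance, if $m_\Ga$ is constant then $\xi=0$, while $\zeta$ need not vanish on $\Ga$. The omitted term pairs $\beta\xi-\zeta$ with a normal derivative that $\norm{\dt\bphi_1}_*$ does not control.
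\end{remark}

\section{The elliptic bulk-surface system with variable coefficients}\label{SEC:ELL}

For $\bw=(\Phi,\Psi)\in\cH^1$ we use the abbreviations
\[
y=\norm{\bw}_*,\qquad D=\norm{\bw}_{\cH^1}.
\]

\begin{lemma}\label{LEM:INT}
Every $\bw\in\cH^1$ satisfies $\norm{\bw}_2^2\le CyD$ and $\norm{\bw}_3\le Cy^{1/3}D^{2/3}$.
\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{GN}. The first is immediate if $L>0$, since then $\bw\in\cH^1_L$.

Let $L=0$ and $\eta=\min\{1,\operatorname{dist}(\cdot,\Ga)/\varepsilon\}$. We pair $\bw$ with $(\eta\Phi,0)\in\cH^1_L$, and we bound $\int_\Om(1-\eta)\Phi^2$ by the trace inequality on curves parallel to $\Ga$. This gives
\[
\norm{\Phi}_2^2\le Cy\big(D+\varepsilon^{-1}\norm{\Phi}_2\big)+C_1\varepsilon\norm{\Phi}_2D.
\]
If $\Phi\neq0$, the choice $\varepsilon=\norm{\Phi}_2/(2C_1D)$ yields $\norm{\Phi}_2^2\le CyD$. Pairing $\bw$ with $(\beta\tilde\Psi,\Psi)$ gives $\norm{\Psi}_2^2\le CyD+C\norm{\Phi}_2\norm{\Psi}_2$, and the claim follows.
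\end{proof}

A \emph{weight} is a measurable pair $a$ with values in $[m^*,M^*]$. Let $\bw$ be mean-free. By \eqref{POINCARE} and the Lax--Milgram theorem there is a unique mean-free $\bu=S_a\bw\in\cH^1_L$ with
\begin{equation}\label{ELL}
B_a(\bu,\bz)=\ang{\bw}{\bz}\qquad\text{for all }\bz\in\cH^1_L.
\end{equation}
Uniformly in $a$, we have $\norm{\bu}_{\cH^1}\le Cy$ and $C^{-1}y^2\le\ang{\bw}{\bu}\le Cy^2$. Expanding $B_a(\bu-\bz,\bu-\bz)\ge0$ gives Dirichlet's principle:
\begin{equation}\label{DIR}
\ang{\bw}{\bu}\ge2\ang{\bw}{\bz}-B_a(\bz,\bz)\quad\text{for all }\bz\in\cH^1_L,\quad\text{with equality for }\bz=\bu.
\end{equation}

\begin{proposition}\label{PROP:ELL}
Let $\Lambda\ge1$, and let $a\in\cW^{1,6}$ be a weight with $\norm{\nabla a}_6^3\le\Lambda$. Let $\bw\in\cH^1$ be mean-free, $\bu=S_a\bw$ and $R=\Lambda y+D$. Then
\begin{equation}\label{ELL:EST}
\norm{\bu}_{\cW^{2,3}}\le Cy^{1/3}R^{2/3},\qquad\norm{\nabla\bu}_6\le Cy^{2/3}R^{1/3},
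\end{equation}
with $C$ independent of $a$, $\Lambda$ and $\bw$. In particular,
\begin{equation}\label{PROD}
\big(\norm{\bw}_3+\norm{\bu}_{\cW^{2,3}}+\Lambda^{1/3}\norm{\nabla\bu}_6\big)\norm{\nabla\bu}_6\le CyR.
\end{equation}
\end{proposition}

\begin{proof}
We first check that $\bu=(u,v)\in\cW^{2,3}$. Test \eqref{ELL} with $(\beta\hat\xi,\xi)$, where $\hat\xi$ is the harmonic extension of $\xi\in H^1(\Ga)$. This shows $(a_\Ga v')'\in H^{-1/2}(\Ga)$. Since $1/a_\Ga\in H^1(\Ga)$ is a multiplier of $H^{1/2}(\Ga)$, we get $v\in H^{3/2}(\Ga)$. So $v$ lies in $W^{1,6}(\Ga)$ and is the trace of a function in $H^2(\Om)$.

Put $(f_\Om,f_\Ga)=(\bw+\nabla a\cdot\nabla\bu)/a$. Testing with $(\zeta/a_\Om,0)$, where $\zeta$ vanishes on $\Ga$ if $L=0$, we find that $u$ is a weak solution of
\[
-\Delta u=f_\Om\ \text{ in }\Om,\qquad
\begin{cases}\dn u=\chi(L)(\beta\tilde v-u)/a_\Om&\text{on $\Ga$, if }L>0,\\ u=\beta v&\text{on $\Ga$, if }L=0.\end{cases}
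\]
Here $f_\Om\in L^{3/2}(\Om)$, so Lemma~\ref{LEM:LP} gives $u\in W^{2,3/2}(\Om)$. Hence $\nabla u\in L^6(\Om)$, $\dn u\in L^3(\Ga)$ and $(f_\Om,f_\Ga)\in\cL^3$. Integration by parts in \eqref{ELL} now gives
\[
-v''=f_\Ga-\beta a_\Om\dn u/a_\Ga\in L^3(\Ga).
\]
Lemma~\ref{LEM:LP} with $p=3$ then shows that $\bu\in\cW^{2,3}$, and by H\"older's inequality
\[
\norm{\bu}_{\cW^{2,3}}\le C\big(\norm{\bw}_3+\Lambda^{1/3}\norm{\bu}_{\cW^{1,6}}+\norm{\dn u}_{L^3(\Ga)}\big).
\]
The last term can be dropped, because $\norm{\dn u}_{L^3(\Ga)}\le\varepsilon\norm{u}_{W^{2,3}(\Om)}+C_\varepsilon\norm{u}_{W^{1,3}(\Om)}$. By \eqref{GN}, $\norm{\bu}_{\cW^{1,6}}^2\le Cy\norm{\bu}_{\cW^{2,3}}$. Young's inequality and Lemma~\ref{LEM:INT} therefore give
\[
\norm{\bu}_{\cW^{2,3}}\le C\big(\norm{\bw}_3+\Lambda^{2/3}y\big)\le Cy^{1/3}R^{2/3},
\]
and both bounds in \eqref{ELL:EST} follow. Since $\Lambda y\le R$, each term in the bracket in \eqref{PROD} is at most $Cy^{1/3}R^{2/3}$.
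\end{proof}

\section{Existence and uniqueness of weak solutions}\label{SEC:WP}

\subsection{Properties of weak solutions}
For a weak solution put $d(t)=\norm{\bmu(t)}_L$. As $F$ and $G$ are bounded on $[-1,1]$, \eqref{ENERGY} and \eqref{WF1} give
\begin{equation}\label{BASIC}
\sup_t\norm{\bphi(t)}_{\cH^1}^2+\int_0^Td^2\dd t\le C,\qquad\norm{\dt\bphi}_*\le Cd,
\end{equation}
where $C$ depends only on the parameters and the initial energy. The next estimates are known from \cite{KS25,GKS}, and the $\cH^2$ bound goes back to \cite{GGW}. We include a proof.

\begin{lemma}\label{LEM:REG}
Let $2\le p<\infty$. At almost every time,
\[
\norm{\bmu}_{\cH^1}+\norm{W'(\bphi)}_p+\norm{\bphi}_{\cW^{2,p}}+\norm{\bphi}_{\cH^2}^2\le C(1+d),
\]
where $C$ depends only on $p$, the parameters, the initial energy and the mass.
\end{lemma}

\begin{proof}
For $|c|<1$, convexity gives $(1-|c|)|F_1'(s)|\le F_1'(s)(s-c)+\max F_1$, and likewise for $G_1$ (cf.\ \cite{MZ}). We test \eqref{WF2} with $\bphi-P\bphi$ and use \eqref{POINCARE} to obtain $\norm{W_1'(\bphi)}_1\le C(1+d)$. Testing with constant pairs then bounds $P\bmu$, so $\norm{\bmu}_{\cH^1}\le C(1+d)$.

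Set $(f_\Om,f_\Ga)=\bmu-W_2'(\bphi)$ and $g=\chi(K)(\alpha\tilde\psi-\phi)$. Then $|g|\le2\chi(K)$ and $\norm{g}_{H^1(\Om)}\le C$. By \eqref{WF2} and Lemma~\ref{LEM:LP}, $\bphi\in\cH^2$ and
\begin{equation}\label{STAT}
-\Delta\phi+F_1'(\phi)=f_\Om\ \text{ in }\Om,\qquad \dn\phi=g,\quad-\psi''+G_1'(\psi)=f_\Ga-\alpha g\ \text{ on }\Ga.
\end{equation}
The maximum principle on $\Ga$ and the embedding $H^1(\Ga)\subset L^\infty(\Ga)$ give $\norm{G_1'(\psi)}_\infty\le\norm{f_\Ga-\alpha g}_\infty\le C(1+d)$. By (A3), it follows that $|F_1'(\alpha\psi)|\le M:=C(1+d)$.

Let $\phi_k$ be the truncation of $\phi$ at $\pm(1-1/k)$, and let $z_k=F_1'(\phi_k)$. Then $z_k\to F_1'(\phi)$ in $L^2(\Om)$, and $\nabla z_k$ is a non-negative multiple of $\nabla\phi$. At points of $\Ga$ where $|z_k|>M$, the difference $\phi-\alpha\psi$ has the sign of $z_k$, so $gz_k\le0$ there. Testing the bulk equation with $\operatorname{sgn}(z_k)(|z_k|-M)_+^{p-1}$ thus gives $\norm{(|z_k|-M)_+}_p\le\norm{f_\Om}_p$. Hence $\norm{W'(\bphi)}_p\le C(1+d)$.

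Next, integration by parts gives
\begin{align}
\norm{\Delta\phi}_2^2&=\lim_{k\to\infty}\int_\Om(z_k-f_\Om)\Delta\phi\le\int_\Om\nabla f_\Om\cdot\nabla\phi+\int_\Ga(M+|f_\Om|)|g|\le C(1+d),\notag\\
\norm{\psi''}_2^2&\le\int_\Ga f_\Ga'\psi'+\alpha\int_\Ga g\psi''\le C(1+d)+\tfrac12\norm{\psi''}_2^2.\label{PSI}
\end{align}
The remaining bounds follow from \eqref{STAT} and Lemma~\ref{LEM:LP}, used first with exponent $2$ and then with exponent $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}\,(I)]
Under (A1)--(A3), every admissible datum has a weak solution on $[0,1]$ in the sense of Definition~\ref{DEF}. This is \cite[Theorem~3.4]{KS25} with zero velocity fields; see also \cite[Theorem~3.2]{GKS}. The value at time $1$ is again admissible, and \eqref{ENERGY} is preserved under concatenation. We thus obtain a weak solution on $[0,\infty)$. It has the stated regularity by \eqref{BASIC} and Lemma~\ref{LEM:REG}.
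\end{proof}

From now on we need only \eqref{BASIC} and the bound
\begin{equation}\label{L6}
\norm{\nabla\bphi}_6^3\le C(1+d),
\end{equation}
which follows from Lemma~\ref{LEM:REG} and \eqref{GN}. Appendix~\ref{APP} shows that its constant can be chosen independently of the mass.

\subsection{An inequality for the weighted norm}
Let $\bphi_1,\bphi_2$ be weak solutions with the same mass. Put $d_i=\norm{\bmu_i}_L$ and $\bw=\bphi_1-\bphi_2$, and define $y(t)$ and $D(t)$ as in Section~\ref{SEC:ELL}. Both are bounded by \eqref{BASIC}. Given a path of weights $a\in C([0,T];\cL^2)$, set
\[
\bu(t)=S_{a(t)}\bw(t),\qquad N(t)=\ang{\bw(t)}{\bu(t)},\qquad
J_\sigma(t)=\int\frac{a(t)-a(t-\sigma)}{\sigma}\,|\nabla\bu(t)|^2.
\]
Recall that $N$ is comparable to $y^2$. The functions $\bu:[0,T]\to\cH^1$ and $N$ are continuous, because \eqref{ELL} implies
\[
\norm{\bu(s)-\bu(t)}_{\cH^1}\le C\norm{\bw(s)-\bw(t)}_*+C\norm{(a(s)-a(t))\nabla\bu(t)}_2.
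\]

\begin{lemma}\label{LEM:KEY}
For $0<s<t\le T$,
\begin{align*}
N(t)-N(s)+2\int_s^tD^2\dd\tau
&\le C\int_s^t\Big(yD+\sum_{i=1}^2d_i\norm{a-m(\bphi_i)}_3\norm{\nabla\bu}_6\Big)\dd\tau\\
&\quad+\liminf_{\sigma\searrow0}\int_s^t|J_\sigma|\dd\tau.
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{DIR} at the times $\tau$ and $\tau-\sigma$, both times with $\bz=\bu(\tau)$, and subtract:
\[
\frac{N(\tau)-N(\tau-\sigma)}\sigma\le2\Big\langle\frac{\bw(\tau)-\bw(\tau-\sigma)}\sigma,\bu(\tau)\Big\rangle-J_\sigma(\tau).
\]
Integrate over $(s,t)$ and let $\sigma\to0$. The left-hand side tends to $N(t)-N(s)$. The first term on the right tends to $2\int_s^t\ang{\dt\bw}{\bu}\dd\tau$, since $\bw\in H^1(0,T;(\cH^1_L)')$. By \eqref{WF1},
\[
\ang{\dt\bw}{\bu}=-B_a(\bmu_1-\bmu_2,\bu)+\int\big((a-m(\bphi_1))\nabla\bmu_1-(a-m(\bphi_2))\nabla\bmu_2\big)\cdot\nabla\bu.
\]
We bound the last integral by H\"older's inequality. Finally, \eqref{ELL}, \eqref{WF2}, the monotonicity of $W_1'$ and Lemma~\ref{LEM:INT} give
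\[
B_a(\bmu_1-\bmu_2,\bu)=\int(\bmu_1-\bmu_2)\bw\ge\norm{\nabla\bw}_2^2-C\norm{\bw}_2^2\ge D^2-CyD.\qedhere
\]
\end{proof}

\subsection{Continuous dependence}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}\,(II)]
Take $a=m(\bphi_1)$, $\Lambda=1+d_1+d_2$ and $R=\Lambda y+D$. By \eqref{L6}, $\norm{\nabla a}_6^3\le C\Lambda$, so \eqref{PROD} gives
\begin{equation}\label{ERR}
yD+\sum_{i=1}^2d_i\norm{a-m(\bphi_i)}_3\norm{\nabla\bu}_6\le yD+Cd_2\norm{\bw}_3\norm{\nabla\bu}_6\le C\Lambda yR.
\end{equation}
To estimate $J_\sigma$, write
\[
a(\tau)-a(\tau-\sigma)=b\,\big(\bphi_1(\tau)-\bphi_1(\tau-\sigma)\big),\qquad b=\int_0^1m'\big(r\bphi_1(\tau)+(1-r)\bphi_1(\tau-\sigma)\big)\dd r.
\]
Put $\Lambda^\sigma(\tau)=\Lambda(\tau)+\Lambda(\tau-\sigma)$. Then $\norm{b}_\infty\le C$ and, by \eqref{L6}, $\norm{\nabla b}_6^3\le C\Lambda^\sigma$. The product rule and \eqref{PROD}, with $C\Lambda^\sigma$ in place of $\Lambda$, yield
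\[
\big\|b|\nabla\bu|^2\big\|_{\cH^1}\le C\big(\norm{\bu}_{\cW^{2,3}}+\norm{\nabla b}_6\norm{\nabla\bu}_6\big)\norm{\nabla\bu}_6\le Cy(\Lambda^\sigma y+D).
\]
Since $L>0$, we have $\cH^1=\cH^1_L$, and therefore
\[
|J_\sigma(\tau)|\le C\Big\|\frac{\bphi_1(\tau)-\bphi_1(\tau-\sigma)}\sigma\Big\|_*\,y\,(\Lambda^\sigma y+D).
\]
As $\sigma\to0$, the norm on the right tends to $\norm{\dt\bphi_1}_*\le C\Lambda$ and $\Lambda^\sigma$ tends to $2\Lambda$, both in $L^2(s,t)$. Lemma~\ref{LEM:KEY} and Young's inequality now give
\[
N(t)-N(s)+2\int_s^tD^2\dd\tau\le C\int_s^t\Lambda y(\Lambda y+D)\dd\tau\le\int_s^t\big(D^2+C\Lambda^2N\big)\dd\tau.
\]
Let $s\to0$. Since $\int_0^T\Lambda^2\dd\tau\le C$ by \eqref{BASIC}, Gronwall's lemma yields $N(t)\le CN(0)$, which is \eqref{LIP}.
\end{proof}

\section{Propagation of regularity and the case $L=0$}\label{SEC:L0}

In this section $L\in[0,\infty]$ and the mobilities are Lipschitz continuous. We write $N'\le q$ if $N(t)-N(s)\le\int_s^tq$ for all $0<s<t$. In that case $N$ minus a primitive of $q$ is continuous and non-increasing. Hence the product rule with non-negative absolutely continuous factors applies, and so does Gronwall's lemma.

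We now estimate $J_\sigma$ without duality. Suppose that $a\in H^1_{\rm loc}((0,T];\cL^2)$ and $\norm{\nabla a}_6^3\le C\Lambda$, where $1\le\Lambda\in L^2(0,T)$. By \eqref{ELL:EST},
\[
\norm{\nabla\bu}_4^2\le\norm{\nabla\bu}_2^{1/2}\norm{\nabla\bu}_6^{3/2}\le Cy^{3/2}R^{1/2}\in L^2(0,T).
\]
The Cauchy--Schwarz inequality thus gives
\begin{equation}\label{J2}
\liminf_{\sigma\searrow0}\int_s^t|J_\sigma|\dd\tau\le C\int_s^t\norm{\dt a}_2\,y^{3/2}R^{1/2}\dd\tau.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:L0}]
\textbf{Step 1: Proof of \eqref{SMOOTH}.}
Fix $T'<T$ and let $0<h<T-T'$. The proof of Lemma~\ref{LEM:KEY} does not use the energy inequality, so the lemma applies to $\bphi(\cdot+h)$ and $\bphi$ on $[0,T']$. We choose a Steklov average as the weight, and set
\begin{gather*}
\bw_h=\bphi(\cdot+h)-\bphi,\qquad a_h(t)=\frac1h\int_t^{t+h}m(\bphi)\dd\tau,\\
\Lambda_h(t)=1+d(t)+d(t+h)+\frac1h\int_t^{t+h}d\dd\tau.
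\end{gather*}
Let $y_h,D_h,N_h,\bu_h$ and $R_h=\Lambda_hy_h+D_h$ be the associated quantities. By \eqref{BASIC}, \eqref{L6} and Jensen's inequality,
\begin{equation}\label{STEK}
\norm{\nabla a_h}_6^3\le C\Lambda_h,\qquad y_h\le Ch\Lambda_h,\qquad\int_0^{T'}\Lambda_h^2\dd t\le C.
\end{equation}
Since $|\dt a_h|\le C|\bw_h|/h$, Lemma~\ref{LEM:INT} bounds the integrand in \eqref{J2} by $Ch^{-1}y_h^2R_h\le C\Lambda_hy_hR_h$. Moreover,
\[
\norm{a_h-m(\bphi)}_3+\norm{a_h-m(\bphi(\cdot+h))}_3\le C\norm{\bw_h}_3+\frac Ch\int_0^h\norm{\bw_r}_3\dd r.
\]
By \eqref{PROD}, the term $\norm{\bw_h}_3$ again contributes at most $C\Lambda_hy_hR_h$ in Lemma~\ref{LEM:KEY}. For the other term, Lemma~\ref{LEM:INT}, \eqref{ELL:EST} and Young's inequality give, for any $\varepsilon>0$,
\begin{align*}
C\Lambda_h\norm{\bw_r}_3\norm{\nabla\bu_h}_6&\le C(\Lambda_hy_r)^{1/3}D_r^{2/3}(\Lambda_hy_h)^{2/3}R_h^{1/3}\\
&\le\varepsilon\big(\Lambda_h^2y_r^2+D_r^2\big)+\tfrac12D_h^2+C_\varepsilon\Lambda_h^2y_h^2.
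\end{align*}
Altogether, there is $\lambda=\lambda(\varepsilon)$ such that
\begin{equation}\label{DIFFH}
N_h'+D_h^2\le\lambda\Lambda_h^2N_h+\frac\varepsilon h\int_0^h\big(\Lambda_h^2y_r^2+D_r^2\big)\dd r.
\end{equation}
Define
\[
\omega_h(t)=t\exp\Big(-\lambda\int_0^t\Lambda_h^2\dd\tau\Big),\qquad A(h)=\sup_{[0,T']}\omega_hy_h^2+\int_0^{T'}\omega_hD_h^2\dd t.
\]
The function $A$ is bounded by \eqref{BASIC}. As $\Lambda_h\to1+3d$ in $L^2(0,T')$, there is $h_0>0$ such that $\omega_h\le2\omega_r$ whenever $0<r,h\le h_0$. Multiplying \eqref{DIFFH} by $\omega_h$, integrating and using \eqref{STEK}, we obtain
\[
A(h)\le C\int_0^{T'}N_h\dd t+C\varepsilon\sup_{r\le h}A(r)\le C_2h^2+C_2\varepsilon\sup_{r\le h}A(r)\qquad\text{for }h\le h_0.
\]
Here $C_2$ does not depend on $\varepsilon$, $h_0$ or $T'$. Choose $\varepsilon=1/(2C_2)$. The right-hand side is non-decreasing in $h$, so taking the supremum gives $\sup_{r\le h}A(r)\le2C_2h^2$. Since $\omega_h(t)\ge t/C$, we conclude that
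\[
\int_0^{T'}t\,\norm{h^{-1}\bw_h}_{\cH^1}^2\dd t\le C.
\]
Letting $h\to0$ and then $T'\to T$ proves \eqref{SMOOTH}.

\medskip\noindent
\textbf{Step 2: Continuous dependence.}
Take $a=m(\bphi_1)$ and $\Lambda=1+d_1+d_2$. By Step~1, \eqref{J2} applies, with $\norm{\dt a}_2\le C\norm{\dt\bphi_1}_2$. Estimate \eqref{ERR} remains valid for Lipschitz mobilities and every $L$. Lemma~\ref{LEM:KEY} and Young's inequality therefore give
\[
N'\le C\big(\Lambda^2+\norm{\dt\bphi_1}_2^{4/3}\big)N.
\]
By Lemma~\ref{LEM:INT}, \eqref{BASIC} and \eqref{SMOOTH},
\[
\int_0^Tt^{1/2}\norm{\dt\bphi_1}_2^2\dd t\le C\int_0^T\norm{\dt\bphi_1}_*\;t^{1/2}\norm{\dt\bphi_1}_{\cH^1}\dd t\le C.
\]
H\"older's inequality then yields $\int_s^T\norm{\dt\bphi_1}_2^{4/3}\dd t\le C\big(\int_s^Tt^{-1}\dd t\big)^{1/3}$, and Gronwall's lemma proves \eqref{TWOTIME}.

Finally, \eqref{BASIC} gives $y(s)\le\delta+C\sqrt s$. If $\delta>0$, this proves \eqref{ALMOST} for $t\le\delta^2$, and for later times we use \eqref{TWOTIME} with $s=\delta^2$. If $\delta=0$, then \eqref{TWOTIME} gives $y(t)\le C\sqrt s\exp(C\ln^{1/3}(T/s))$, which tends to $0$ as $s\to0$.
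\end{proof}

\appendix
\section{A gradient bound that is independent of the mass}\label{APP}

\begin{proposition}
The constant in \eqref{L6} can be chosen to depend only on the parameters of the system and the initial energy.
\end{proposition}

\begin{proof}
We use the notation of the proof of Lemma~\ref{LEM:REG}. No constant below depends on the mass. We have $\norm{\nabla f_\Om}_2+\norm{f_\Ga'}_2\le C(1+d)$, so \eqref{PSI} and \eqref{GN} give the claim for $\psi$.

In the bulk we discard small gradients, a device known from very degenerate elliptic equations (see, e.g., \cite{BCS}). Let $\nu\in C^1(\overline\Om;\R^2)$ extend $\mathbf n$, with $|\nu|\le1$, and let $M_0=1+2\chi(K)$. Choose $\rho\in C^1([0,\infty))$ with $\rho=0$ on $[0,M_0]$, $0\le\rho'\le1$, and $\rho'=1$ on $[M_0+1,\infty)$. Put
\[
Y=\nabla\phi-g\nu,\qquad X=H(Y),\qquad H(q)=\rho(|q|)\,q/|q|.
\]
Both fields lie in $H^1(\Om;\R^2)$ and are tangential on $\Ga$. Moreover,
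\[
|X-Y|\le C,\qquad\norm{X}_2\le C,\qquad X\cdot\nabla\phi\ge|X|(|Y|-M_0)\ge0.
\]
Hence \eqref{STAT} gives
\begin{equation}\label{APP1}
\int_\Om\Delta\phi\,\Div X=\lim_{k\to\infty}\int_\Om(\nabla f_\Om-\nabla z_k)\cdot X\le C(1+d).
\end{equation}
The Jacobians satisfy $\nabla X=H'(Y)\nabla Y$, where $H'$ is symmetric with eigenvalues in $[0,1]$. Thus $|\nabla X|^2\le\tr(\nabla X\,\nabla Y^T)$. Both $\nabla Y-\nabla Y^T$ and $\Div Y-\Delta\phi$ involve only derivatives of $g\nu$, so they are bounded in $L^2(\Om)$. For tangential $H^1$ fields, the polarized form of \cite[Theorem~3.1.1.1]{Gr} gives
\[
\Big|\int_\Om\big(\tr(\nabla X\,\nabla Y)-\Div X\,\Div Y\big)\Big|\le C\int_\Ga|X||Y|.
\]
The right-hand side is at most $C(1+\norm{\nabla X}_2)$, because $\norm{X}_{L^2(\Ga)}^2\le C\norm{X}_2\norm{X}_{H^1(\Om)}$. Combining these facts with \eqref{APP1}, we get $\norm{\nabla X}_2^2\le C(1+d)+C\norm{\nabla X}_2$. By \eqref{GN},
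\[
\norm{\nabla\phi}_6^3\le C\big(1+\norm{X}_2\norm{X}_{H^1(\Om)}^2\big)\le C(1+d).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J.~W. Barrett and J.~F. Blowey, Finite element approximation of the Cahn--Hilliard equation with concentration dependent mobility, \emph{Math. Comp.} 68 (1999), 487--517.

\bibitem{BCS} L.~Brasco, G.~Carlier and F.~Santambrogio, Congested traffic dynamics, weak flows and very degenerate elliptic equations, \emph{J. Math. Pures Appl.} 93 (2010), 652--671.

\bibitem{CGGG} M.~Conti, P.~Galimberti, S.~Gatti and A.~Giorgini, New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, \emph{Calc. Var. Partial Differential Equations} 64 (2025), Paper No.~87.

\bibitem{ES} C.~M. Elliott and T.~Sales, The evolving surface Cahn--Hilliard equation with a degenerate mobility, arXiv:2410.24147.

\bibitem{GGW} A.~Giorgini, M.~Grasselli and H.~Wu, The Cahn--Hilliard--Hele--Shaw system with singular potential, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1079--1118.

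\bibitem{GKS} A.~Giorgini, P.~Knopf and J.~Stange, Regularity of a bulk-surface Cahn--Hilliard model driven by Leray velocity fields, arXiv:2506.18617.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{KS24} P.~Knopf and J.~Stange, Well-posedness of a bulk-surface convective Cahn--Hilliard system with dynamic boundary conditions, arXiv:2401.08400.

\bibitem{KS25} P.~Knopf and J.~Stange, Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials, \emph{J. Differential Equations} 439 (2025), 113408.

\bibitem{MZ} A.~Miranville and S.~Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{S} J.~Stange, Well-posedness and long-time behavior of a bulk-surface Cahn--Hilliard model with non-degenerate mobility, \emph{Nonlinear Anal.} 268 (2026), 114060. Our numbering and comments refer to arXiv:2507.16508.

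\end{thebibliography}

\end{document}
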